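# Store first, iterate last: a short proof of top eigenvector approximation in random-order streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kacham and Woodruff showed that one pass over the randomly ordered rows of a matrix with $h$ heavy rows and spectral ratio $R$ approximates the top right singular vector with error $8/\sqrt R$, in space $\tilde O((h+1)d)$. We give an elementary proof of a stronger statement: the error is $O(1/(R\log^2 d))$ for every $R\ge2$. The algorithm collects heavy rows for almost the whole stream and runs the power method on what remains. The analysis uses only the variance of an independent sum and the Cauchy–Schwarz and Markov inequalities.

## 1. Introduction

The rows $a_1,\dots,a_n$ of a nonzero $n\times d$ matrix $A$, with $n,d\ge2$, arrive once each in uniformly random order. Let $v$ be a unit top eigenvector of $A^\top A$, and let $R=\sigma_1(A)^2/\sigma_2(A)^2$. We want a unit vector $\hat v$ with small error $1-\langle\hat v,v\rangle^2$.

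As in [KW], the entries of $A$ have $O(\log d)$ bits of precision, so after scaling they are integers of absolute value at most $d^{O(1)}$. The algorithm is given $n$, $d$ and the bound $h$ below. (Algorithm 1 of [KW] also uses $n$; see the closing remark.)

### Previous results

For arbitrary order, Price and Xun [PX] obtain error $O((\log d)/R+d^{-9})$ in $\tilde O(d)$ space, provided $R=\Omega(\log n\log d)$. For random order and constant $R$, the best result we know of is the main theorem of Kacham and Woodruff.

**Theorem KW** ([KW]). *Let $2\le R\le C_1\log^2 d$. Suppose at most $h$ rows are heavy, meaning $\|a_i\|^2\ge\|A\|_F^2/(d\log^{C_2}d)$, where $C_2$ is a large enough constant. Then a one-pass algorithm using $O((h+1)\,d\,\mathrm{polylog}(d)\log n)$ bits achieves $\langle\hat v,v\rangle^2\ge1-8/\sqrt R$ with probability at least $4/5$.*

Their informal statement allows all large $R$, with error $O(1/\sqrt R)$. To our knowledge, the original proof is the only previous one. It has four ingredients.

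1. Row-norm sampling [M], proved by the matrix Bernstein inequality, equalizes the norms of the light rows. A second application shows that blocks of the stream approximate their Gram matrix.
2. A singular value inequality of Wang and Xi [WX] controls the product of the block matrices.
3. The heavy and light rows yield separate candidates for $v$. Each of two cases needs its own perturbation estimate, and balancing the cases produces the $\sqrt R$.
4. A Johnson–Lindenstrauss sketch selects among the candidates, over several guessed parameters.

### What is new

We use none of these ingredients, and prove the following.

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $R\ge2$, and let $t\ge100\log_2d$ be an integer. Suppose at most $h$ rows have $\|a_i\|^2>\|A\|_F^2/(Ct^5d)$. Then a one-pass algorithm using $O\big(d\log d\,(h\log d+t\log(ndt))\big)$ bits achieves*
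$$\langle\hat v,v\rangle^2\ge1-\frac1{t^2R}$$
*with probability at least $4/5$.*

To deduce Theorem KW, take $t=\lceil100\log_2d\rceil$. The space is then $O(d\log^2d\,(h+\log(nd)))$ bits, and the error is below $8/\sqrt R$ for every $R\ge2$. For any $C_2\ge6$ we have $Ct^5\le\log^{C_2}d$ once $d$ exceeds a constant, so their hypothesis implies ours. For bounded $d$, one stores $A^\top A$ exactly.

Two observations make the proof short.

* **Iterate last.** We postpone the power method to a tiny final fraction of the stream. Any given heavy row has very probably arrived by then, so the stored rows can take part in every multiplication. Each step has expectation proportional to $A^\top A$ itself. There are no cases, and no candidates to compare.
* **A one-sided bound replaces independence.** The steps are dependent. However, each satisfies a second-moment upper bound *conditionally on all the others*, and this can be applied to the product in either order.

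Storing heavy rows and using blocks of random size are ideas from [KW]. The block power method is analyzed in [MCJ, HP]. Bounding second moments of a matrix product applied to a random start follows Jain et al. [JJKNS]; see also [GKTY]. Those two analyses assume independent updates, so they do not apply here as they stand. No result from any of these papers is used below.

## 2. The algorithm

Set
$$\varepsilon=(4000t)^{-2},\qquad q=2t/\varepsilon,$$
and define the absolute constant $C$ by $Ct^5=2q/\varepsilon$. We have not optimized constants.

**Blocks.** Draw $n$ independent labels from $\{0,1,\dots,t\}$. Label $0$ has probability $\mu=q/(q+t)$, and each other label has probability $\mu/q$. Keep only the counts $n_0,\dots,n_t$, and cut the stream into consecutive blocks $B_0,\dots,B_t$ of these sizes.

Given the counts, the random order makes every assignment of rows to blocks of these sizes equally likely. The same is true of the labels, so the two assignments have the same distribution. Thus:
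$$\begin{gathered}\text{independently, each row lies in }B_0\text{ with probability }\mu\ge1-\varepsilon,\\ \text{and in each of }B_1,\dots,B_t\text{ with probability }\mu/q.\end{gathered}\tag{1}$$

**Starting vector.** Independently draw $g\sim N(0,I_d)$. Obtain $z_0$ by clipping each coordinate to $[-10d,10d]$ and rounding it toward zero to a multiple of $1/(100d)$. Then
$$\mathbb E\langle x,z_0\rangle^2\le\|x\|^2\ \text{ for every fixed }x,\qquad \Pr\big[|\langle v,z_0\rangle|<0.1\big]\le0.1.\tag{2}$$
The first bound holds because the coordinates of $z_0$ are independent and symmetric, with variance at most $1$. For the second, $\|z_0-g\|\le0.01$ unless $\|g\|>10d$, which has probability at most $0.01$. Also $\Pr[|\langle v,g\rangle|<0.11]\le0.22/\sqrt{2\pi}<0.09$.

**Iteration.** Given a threshold $\tau$, call a row *long* if $\|a_i\|^2>\tau$, and *short* otherwise.

> 1. While reading $B_0$, store its long rows.
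> 2. For $j=1,\dots,t$, while reading $B_j$, compute $z_j=M_jz_{j-1}$, where
> $$M_j=\sum_{\text{long }a_i\in B_0}a_ia_i^\top\;+\;q\sum_{\text{short }a_i\in B_j}a_ia_i^\top .$$
> 3. Output the direction $\hat v=z_t/\|z_t\|$.

The matrix $M_j$ is never formed. Each row in its definition adds $\langle a_i,z_{j-1}\rangle a_i$, or $q$ times this, to an accumulator.

**Threshold.** Let $2^b$, with $b=O(\log d)$, bound all possible squared row norms. Run one copy for each $\tau\in\{0,1,2,4,\dots,2^b\}$. Kill a copy once it has seen more than $h$ long rows, counting all blocks. The last copy always survives. Answer with the surviving copy of smallest $\tau$.

This $\tau$ depends only on $A$ and $h$, so it is not random. If $\tau>0$, the preceding copy was killed, so more than $h$ rows have squared norm above $\tau/2$. (For $\tau=1$, use that squared norms are integers.) The hypothesis of Theorem 1 therefore gives $\tau/2\le\|A\|_F^2/(Ct^5d)$, that is,
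$$q\tau\le\varepsilon\|A\|_F^2/d.\tag{3}$$
This also holds if $\tau=0$. We analyze only this copy.

**Space.** After multiplying $z_0$ by $100d$, the iteration uses exact integer arithmetic. In step $j$, every partial sum has norm at most $q\|A\|_F^2\|z_{j-1}\|$, so all coordinates have $O(t\log(ndt))$ bits. Each of the $O(\log d)$ copies holds two such vectors, a counter and at most $h$ rows. The block sizes take $O(t\log n)$ bits. This gives the stated space bound.

## 3. Proof of correctness

Rescaling $A$, and $\tau$ accordingly, does not change $\hat v$. So for the analysis assume $\sigma_1(A)=1$. Let $P=I-vv^\top$. Then $\|AP\|^2=1/R$, and
$$\sum_i\langle a_i,v\rangle^2=1,\qquad\|Pa_i\|^2\le\frac1R,\qquad S:=\sum_i\|Pa_i\|^2\le\frac{d-1}R .$$
Since $\|A\|_F^2=1+S$, inequality (3) becomes
$$q\tau\le\varepsilon(1+S)/d\le\varepsilon.\tag{4}$$

### 3.1 One step

**Lemma 2.** *For each $j\in\{1,\dots,t\}$:*

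*(a) If the random vector $x$ is determined by $z_0$ and the matrices $M_k$ with $k\ne j$, then*
$$\mathbb E\big[\|M_jx\|^2\mid x\big]\le(1+\varepsilon)\|Ax\|^2.$$

*(b) $\mathbb E\|M_jv-v\|^2\le3\varepsilon$.*

*(c) $\mathbb E\|PM_jv\|^2\le3\varepsilon/R$.*

*Proof.* Write $M_j=\sum_iw_ia_ia_i^\top$, where $w_i=\mathbf 1[a_i\in B_0]$ for long rows and $w_i=q\,\mathbf 1[a_i\in B_j]$ for short rows. By (1), the weights are independent and all have mean $\mu$. In particular, $\mathbb EM_jv=\mu v$. For independent scalars $w_i$ and fixed vectors $u_i$,
$$\mathbb E\Big\|\sum_iw_iu_i\Big\|^2=\Big\|\sum_i(\mathbb Ew_i)u_i\Big\|^2+\sum_i\operatorname{Var}(w_i)\|u_i\|^2.\tag{5}$$

(a) Reveal $z_0$ and the block of every row, with one exception: for a short row in $B_0\cup B_j$, do not reveal which of these two blocks contains it. This determines every $M_k$ with $k\ne j$, and hence $x$.

Conditionally, the weights remain independent. Each unresolved short row has weight $q$ with probability $1/(q+1)$, and weight $0$ otherwise. So its weight has mean at most $1$ and variance at most $q$. Every other weight is a constant, $0$ or $1$.

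Let $D$ be the diagonal matrix of conditional means, so $\|D\|\le1$. By (5) and (4), the conditional expectation of $\|M_jx\|^2$ is at most
$$\|A^\top DAx\|^2+q\sum_{\text{short}}\|a_i\|^2\langle a_i,x\rangle^2\le(1+q\tau)\|Ax\|^2\le(1+\varepsilon)\|Ax\|^2 .$$

(b) By (a) with $x=v$,
$$\mathbb E\|M_jv-v\|^2\le(1+\varepsilon)-2\mu+1\le3\varepsilon.$$

(c) Since $\mathbb EPM_jv=0$, identity (5) gives
$$\mathbb E\|PM_jv\|^2=\sum_i\operatorname{Var}(w_i)\,\langle a_i,v\rangle^2\,\|Pa_i\|^2 .$$
A long row has $\operatorname{Var}(w_i)=\mu(1-\mu)\le\varepsilon$, so the long rows contribute at most $\varepsilon/R$. A short row has $\operatorname{Var}(w_i)\le q$, and both $\langle a_i,v\rangle^2$ and $\|Pa_i\|^2$ are at most $\tau$. Bound either factor by $\tau$ and sum the other. The short rows then contribute at most
$$q\tau\min(1,S)\le\frac{\varepsilon(1+S)\min(1,S)}d\le\frac{2\varepsilon S}d\le\frac{2\varepsilon}R.\qquad\square$$

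### 3.2 Proof of Theorem 1

Write $z_j=c_jv+y_j$, where $c_j=\langle v,z_j\rangle$ and $y_j=Pz_j$.

**The component along $v$ barely moves.** The matrices $M_k$ are symmetric, so
$$c_j-c_{j-1}=\langle M_jv-v,\;z_{j-1}\rangle=\big\langle M_1M_2\cdots M_{j-1}(M_jv-v),\;z_0\big\rangle .$$
Since $z_0$ is independent of the matrices, (2) gives
$$\mathbb E(c_j-c_{j-1})^2\le\mathbb E\|M_1M_2\cdots M_{j-1}(M_jv-v)\|^2 .$$
Remove $M_1,M_2,\dots,M_{j-1}$ in that order. Each acts on a vector determined by the other matrices. So by Lemma 2(a) and $\|A\|=1$, each removal costs a factor of at most $1+\varepsilon$. Lemma 2(b) then yields
$$\mathbb E(c_j-c_{j-1})^2\le(1+\varepsilon)^t\cdot3\varepsilon\le4\varepsilon .$$
By the triangle inequality in $L^2$ and $\mathbb Ec_0^2\le1$, for all $j\le t$,
$$\sqrt{\mathbb E(c_j-c_0)^2}\le2t\sqrt\varepsilon=\frac1{2000},\qquad\mathbb Ec_j^2\le\frac43.\tag{6}$$

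**The orthogonal component contracts.** We have
$$y_j=PM_jy_{j-1}+c_{j-1}PM_jv .$$
Put $\rho=\sqrt{(1+\varepsilon)/R}\le3/4$. The vector $y_{j-1}$ is determined by $z_0,M_1,\dots,M_{j-1}$, and $\|Ay_{j-1}\|^2\le\|y_{j-1}\|^2/R$. By Lemma 2(a) and conditional Cauchy–Schwarz, the first term has expected norm at most $\rho\,\mathbb E\|y_{j-1}\|$. By Cauchy–Schwarz, (6) and Lemma 2(c), the second has expected norm at most $\sqrt{(4/3)(3\varepsilon/R)}$. Hence
$$\mathbb E\|y_j\|\le\rho\,\mathbb E\|y_{j-1}\|+2\sqrt{\varepsilon/R}.$$
Starting from $\mathbb E\|y_0\|\le\sqrt d$ and summing the geometric series,
$$\mathbb E\|y_t\|\le\rho^t\sqrt d+8\sqrt{\varepsilon/R}\le10\sqrt{\varepsilon/R}.\tag{7}$$
The last step uses $\rho^t\le(2/\sqrt R)(3/4)^{t-1}$ and $\sqrt d\le2^{t/200}$, together with $(3/4)^{t-1}2^{t/200}\le1/(4000t)=\sqrt\varepsilon$ for $t\ge100$.

**Conclusion.** By (2), and by Markov's inequality applied to (6) and (7),
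$$\Pr\big[|c_0|<\tfrac1{10}\big]\le0.1,\qquad\Pr\big[|c_t-c_0|>\tfrac1{20}\big]\le0.01,\qquad\Pr\big[\|y_t\|>200\sqrt{\varepsilon/R}\,\big]\le0.05 .$$
With probability at least $0.84>4/5$, none of these events occurs. Then $|c_t|\ge1/20$, so $z_t\ne0$ and
$$1-\langle\hat v,v\rangle^2\le\frac{\|y_t\|^2}{c_t^2}\le\frac{4000^2\,\varepsilon}R=\frac1{t^2R}.\qquad\blacksquare$$

**Remark (unknown length).** This remark is not needed for either theorem. The analysis uses the blocks only through (1), and is unaffected if some rows lie in no block. If a real-valued clock is allowed, (1) can be arranged without knowing $n$.

Stamp the $k$-th arrival with the $k$-th point $T_k$ of a unit-rate Poisson process. Given $T=T_{n+1}$, the stamps of $a_1,\dots,a_n$ are independent and uniform on $[0,T]$. Put $\gamma=1+t/q$. For each $s=\gamma^m/100$, $m=0,1,2,\dots$, make a run in which $B_0$ is the time interval $[0,s]$ and $B_1,\dots,B_t$ are the $t$ equal parts of $(s,\gamma s]$. For each threshold, these runs share their stored rows and iterate one after another, so we keep only the current run and the last finished result.

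With probability at least $0.98$, some run finishes by time $T$. The last such run is determined by $T$. Conditionally on $T$, it satisfies (1) with $\mu=s/T\ge\gamma^{-2}\ge1-\varepsilon$. The total failure probability is at most $0.18$.
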